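\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\D}{\mathcal{D}}

\title{On growth rates of finitely generated submonoids of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a real number greater than $1$ is the growth rate of only finitely many finitely generated submonoids of a given hyperbolic group, up to isomorphisms respecting the generators. This supplies the missing semigroup case of a finiteness theorem of Fujiwara and Sela. We also determine which quotient monoids of such a submonoid have a smaller growth rate: in the torsion-free case, all the proper ones do.
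\end{abstract}

\section{Introduction}

The growth rates of subgroups of a hyperbolic group behave much like the volumes of hyperbolic $3$-manifolds. Fujiwara and Sela \cite{FS} proved that they form a well-ordered set, and that each rate greater than $1$ is attained by only finitely many isomorphism classes of pairs consisting of a subgroup and a finite symmetric generating set. Without inverses, only half of this is known. The well-ordering is extended to subsemigroups in \cite{FS}, but finiteness is left open. As far as we know, it has remained open even for subsemigroups of a free semigroup.

In this paper we settle the finiteness problem. Let $G$ be a hyperbolic group, and let $M$ be the submonoid generated by a finite set $S\subseteq G$, with growth rate $r>1$ with respect to $S$. We establish the following properties.

\begin{itemize}
\item {\bf Finiteness} (Corollary \ref{finite}): given $G$ and $r$, there are only finitely many possibilities for the pair $(M,S)$ up to isomorphism.

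\item {\bf Growth tightness} (Theorem \ref{tight}): a quotient monoid of $M$ has growth rate less than $r$, unless it only identifies elements that differ by an element of the largest finite normal subgroup of $\langle S\rangle$.

\item {\bf A gap for ideals} (Theorem \ref{gap}): the complement of any nonempty ideal of $M$ has growth rate less than $r$.

\item {\bf Uniform estimates} (Corollary \ref{bounds}): the ball of radius $n$ in $M$ has between $r^n$ and $c\,r^{n+c}$ elements, where $c$ depends only on $G$.
\end{itemize}
The first and the last property hold, with the same proofs, for submonoids of all limit groups over $G$ at once.

Growth tightness was introduced for groups by Grigorchuk and de la Harpe \cite{GrH} and proved for hyperbolic groups by Arzhantseva and Lysenok \cite{AL1}. Recently Ding and Yang \cite{DY} proved it for all acylindrically hyperbolic groups and all finite symmetric generating sets. Fujiwara \cite{Fuj} has extended the finiteness theorem to further classes of groups. All these results concern groups, where a relator can be inserted at any place of any word. A monoid relation $u=v$ applies only to elements having $u$ as a factor, and a factorization may pass very close to a copy of $u$ in the Cayley graph of $G$ without passing through it. This is the obstacle we have to overcome.

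Our treatment of ideals draws on an idea of Silva and Zakharov \cite{SZ}. They show that in a graded submonoid of a virtually free group all factorizations are uniform quasi-geodesics. The \emph{word differences} $x^{-1}x'$ between suitably matched prefixes of two factorizations of one element therefore lie in a finite set. They take this set as the states of an automaton recognizing all the relations, and solve the isomorphism problem for such monoids. A similar finiteness of word differences appears in our product estimates. An arbitrary submonoid is not quasi-geodesic, but enough of that property can be recovered, in two ways.

First, a product $ab$ becomes quasi-geodesic when a suitable \emph{marker} $z\in M$ is placed between its factors. The word differences between overlapping markers form a set whose size is bounded in terms of $G$ alone. It follows that the products $azb$ rarely coincide. This gives the uniform estimates, and with them a form of growth tightness that is strong enough for the finiteness theorem. Second, most elements of $M$ have a factorization that is quasi-geodesic on a large scale. Only boundedly many disjoint factorizations of this kind can run along a given geodesic. An ideal with a large complement would produce arbitrarily many, and this leads to growth tightness for arbitrary quotients.

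Several other ingredients are borrowed. The markers are a version of the separators of \cite{FS}. Our blocked pairs play the role of the forbidden elements of that paper, and the final passage to a limit group also follows it. The way we count blocked pairs is related to the ``magic lemma'' of Benjamini and Schramm \cite{BS}, as used in hyperbolic spaces by Hutchcroft \cite{Hut}. Other product set estimates in hyperbolic groups can be found in \cite{DS}. For a hyperbolic group with a fixed symmetric generating set, purely exponential growth is due to Coornaert \cite{Coo}.

Section 2 fixes the notation and gives examples that delimit the results. In Section 3 we construct the markers and bound their word differences. In Section 4 we estimate the size of product sets and deduce the uniform estimates.

Section 5 is devoted to ideals. Growth tightness is proved in Section 6 and the finiteness theorem in Section 7. A reader interested only in finiteness may skip Section 5. Some questions are listed in Section 8.

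\section{Preliminaries}

We write $\#A$ for the cardinality of a set $A$. Virtually cyclic groups include the finite ones.

\subsection{Growth of monoids}

A \emph{marked monoid} is a pair $(M,S)$, where $S$ is a finite generating set of the monoid $M$. An isomorphism $(M,S)\to(M',S')$ is a monoid isomorphism taking $S$ onto $S'$. Let $\|x\|$ be the length of a shortest word over $S$ representing $x\in M$, and put
$$S^{\le n}=\{x\in M : \|x\|\le n\},\qquad \beta_S(n)=\#S^{\le n},\qquad e(S)=\lim_{n\to\infty}\beta_S(n)^{1/n}.$$
We call $e(S)$ the \emph{growth rate}. Homomorphisms cannot increase it. The sizes of balls are submultiplicative, and so are the sizes of spheres. Hence $\beta_S(n)\ge e(S)^n$ by Fekete's lemma, and if $e(S)>1$, then at least $e(S)^n$ elements satisfy $\|x\|=n$.

If $S$ is a subset of a group, then $M_S$ is the submonoid and $\langle S\rangle$ the subgroup that it generates. Using subsemigroups instead of submonoids would change none of our results.

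\begin{example}
The growth rate $1$ must be excluded from the finiteness theorem. The sets $\{2,2n+1\}$, $n\ge1$, generate pairwise non-isomorphic submonoids of $\mathbb Z$.
\end{example}

\begin{example}
Finiteness cannot hold up to automorphisms of $G$, as it does for symmetric generating sets \cite{FS}. For $n\ge2$, the set $S_n=\{a,ba,b^na\}$ generates the free group $F(a,b)$. It is a prefix code, so $e(S_n)=3$. The triple $(x,y,z)=(a,ba,b^na)$ satisfies $z=(yx^{-1})^mx$ only for $m=n$. Hence the sets $S_n$ lie in infinitely many orbits of the automorphism group.
\end{example}

\begin{example}
Finite normal subgroups obstruct growth tightness. Let $t$ generate the second factor of $F(a,b)\times\mathbb Z/2\mathbb Z$. The monoid generated by $\{a,b,t\}$ and its proper quotient $\{a,b\}^*$ both have growth rate $2$.
\end{example}

\subsection{Hyperbolic groups}

Throughout the paper $G$ is a hyperbolic group with a fixed word metric $d$, and $|g|=d(1,g)$. We write
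$$(x\cdot y)_o=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr)$$
and omit $o$ when $o=1$. Fix an integer $\delta\ge1$ such that, for all $o,x,y,z\in G$,
\begin{equation}\label{hyp}
(x\cdot z)_o\ge\min\{(x\cdot y)_o,(y\cdot z)_o\}-\delta .
\end{equation}
The following relations are immediate from the definition and will be used without mention:
\begin{gather*}
|ab|=|a|+|b|-2(a^{-1}\cdot b),\qquad (a\cdot ab)=|a|-(a^{-1}\cdot b),\\
\bigl|(gx\cdot gy)-(x\cdot y)\bigr|\le|g|.
\end{gather*}
Choose for each $x\ne1$ a neighbour of $x$ closer to $1$. This makes $G$ a tree rooted at $1$. For an integer $0\le t\le|x|$, let $x(t)$ be the ancestor of $x$ of length $t$. Two applications of (\ref{hyp}) give
\begin{equation}\label{thin}
(x\cdot y)\ge t\quad\Longrightarrow\quad d(x(t),y(t))\le4\delta ,
\end{equation}
and the same holds for any other geodesics from $1$ to $x$ and $y$.

We need four known facts. The first two are classical, see \cite{GH,BH}.
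\begin{itemize}
\item[(H1)] There is an integer $q$ such that every torsion subgroup of $G$ has order at most $q$.
\item[(H2)] If $f\in G$ has infinite order, then $\inf_{n\ge1}|f^n|/n>0$, and $f$ lies in a unique maximal virtually cyclic subgroup $E(f)$. This subgroup contains the centralizer of $f$, and $E(f)\cap gE(f)g^{-1}$ is finite whenever $g\notin E(f)$.
\item[(H3)] There is an integer $c_0$ such that $(f^m\cdot gf^n)\le|g|+c_0|f|$ for every $f$ of infinite order, every $g\notin E(f)$ and all $m,n\in\mathbb Z$.
\item[(H4)] If $F$ is a free group of finite rank and $R\subseteq F$, there is a finite set $R_0\subseteq R$ such that every homomorphism $F\to G$ killing $R_0$ kills $R$ \cite[Corollary 7.13]{RW}.
\end{itemize}
Fact (H3) is the usual lemma on parallel axes \cite[Section 2.3]{Fuj}, written with Gromov products. Indeed, apart from end segments of length $O(|f|)$, the geodesics $[1,f^m]$ and $[g,gf^n]$ follow an axis of $f$ and its translate by $g$. By that lemma, these two axes stay close along a length $O(|f|)$ only.

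A finite set $S\subseteq G$ is \emph{elementary} if $\langle S\rangle$ is virtually cyclic. It is \emph{centred} if $\max_{s\in S}|s|$ is minimal among all conjugates of $S$.

\subsection{Limit groups}

A \emph{$G$-limit group} is a finitely generated group $L$ such that every finite subset of $L$ is mapped injectively by some homomorphism $L\to G$. Finitely generated subgroups of $G$ are examples. Finite subgroups of $L$ have order at most $q$, so $L$ has a largest finite normal subgroup $\Rad(L)$.

\begin{lemma}\label{elem}
Elementary subsets of $G$ have growth rate $1$. If $S$ is a finite subset of a $G$-limit group $L$ and $e(S)>1$, then there is an $n$ such that $h(S)$ is non-elementary for every homomorphism $h:L\to G$ that is injective on $S^{\le n}$.
\end{lemma}

\begin{proof}
Let $T\subseteq G$ be elementary, with at most $k$ elements. Then $\langle T\rangle$ acts on $\mathbb Z$ with finite kernel, the elements of $T$ acting as $x\mapsto\pm x+a_i$. An element of $T^{\le n}$ acts as $x\mapsto\pm x+\sum n_ia_i$ with $|n_i|\le n$. Hence $\beta_T(n)\le2q(2n+1)^k$, which proves the first claim. For the second, take $k=\#S$ and any $n$ with $\beta_S(n)>2q(2n+1)^k$.
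\end{proof}

\section{Markers and word differences}

The generators in $S$ may be arbitrarily long in $G$, while our constants must depend only on $G$. We begin by finding an element that translates on the scale of $S$. Results of this kind appear in \cite{AL2,BF}. We include a proof because only positive words may be used.

\begin{lemma}\label{lox}
There is an integer $c_1$, depending only on $G$, with the following property. For every centred non-elementary $S\subseteq G$ there are $f\in S^{\le c_1}$ and an integer $\lambda\ge\delta$ such that $|s|\le\lambda$ for all $s\in S$ and $|f^n|\ge n\lambda$ for all $n\ge0$.
\end{lemma}

\begin{proof}
By (H1), the monoid $M_S$ contains an element of infinite order. Only finitely many sets $S$ satisfy $\max_{s\in S}|s|<1000\delta$. For these we take $\lambda=1000\delta$ and let $f$ be a high power of such an element, using (H2). So assume that $\lambda=\max_{s\in S}|s|\ge1000\delta$.

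Put $\sigma(g)=|g|-2(g^{-1}\cdot g)$, and suppose that $\sigma(g)>2\delta$. Then $(g^{-n}\cdot g)\le(g^{-1}\cdot g)+\delta$ for all $n\ge1$. Indeed, this inequality for $n$ gives
$$(g^{-1}\cdot g^{-n-1})=|g|-(g\cdot g^{-n})>(g^{-1}\cdot g)+\delta,$$
and (\ref{hyp}) then gives it for $n+1$. Consequently $|g^n|\ge n(\sigma(g)-2\delta)$. It is thus enough to find $g\in S^{\le2}$ with $\sigma(g)\ge0.1\lambda$ and to take $f=g^{20}$.

Suppose that there is no such $g$. Let $s_0\in S$ have length $\lambda$, and put $t=\lfloor0.1\lambda\rfloor$ and $o=s_0(t)$. We show that $d(o,so)<\lambda$ for every $s\in S$, which is impossible since $S$ is centred.

This is clear if $|s|\le0.7\lambda$. Otherwise $(s^{-1}\cdot s)$ and $(s_0^{-1}\cdot s_0)$ both exceed $0.3\lambda$. Assume that $(s^{-1}\cdot s_0)\le0.2\lambda$. Then $(s\cdot s_0^{-1})\le0.2\lambda+2\delta$ by (\ref{hyp}). The element $g=ss_0$ satisfies
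$$|g|\ge1.3\lambda,\qquad(g\cdot s)\ge0.5\lambda,\qquad(g^{-1}\cdot s_0^{-1})\ge0.8\lambda.$$
Hence $(g\cdot g^{-1})\le0.2\lambda+4\delta$ and $\sigma(g)\ge0.9\lambda-8\delta$, contrary to our assumption.

Thus $(s^{-1}\cdot s_0)>0.2\lambda$, and so $(s\cdot s_0)\ge t$ as well. Fix a geodesic from $1$ to $s$. By (\ref{thin}), the points $o$ and $so$ lie within $4\delta$ of its points at distance $t$ from $1$ and from $s$, respectively. Therefore $d(o,so)\le|s|-2t+8\delta<\lambda$.
\end{proof}

Let $\kappa=\#\{g\in G:|g|\le4\delta\}$ and $p=2\kappa+5$.

\begin{lemma}\label{markers}
There is an integer $c_2\ge100$, depending only on $G$, with the following property. For every centred non-elementary $S\subseteq G$ there are an integer $\Delta\ge100\delta$ and elements $z_1,\dots,z_p\in S^{\le c_2}$ such that:
\begin{itemize}
\item[(i)] $100\Delta\le|z_i|\le c_2\Delta$ and $|z_i|-|z_j|\le\Delta$ for all $i,j$;
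\item[(ii)] $(z_i\cdot z_j)\le\Delta$ and $(z_i^{-1}\cdot z_j^{-1})\le\Delta$ whenever $i\ne j$;
\item[(iii)] the set
$$\D=\{g\in G:|g|\le20\Delta\text{ and }|z_i^{-1}gz_j|\le20\Delta\text{ for some }i,j\}$$
has at most $p^2q$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Take $f$ and $\lambda$ from Lemma \ref{lox}, so that $|f|\le c_1\lambda$, and choose $s\in S\setminus E(f)$. Put
$$\Lambda=(c_0c_1+1)\lambda,\qquad P=10\Lambda/\lambda,\qquad\Delta=100c_1pP\lambda,\qquad K=200\Delta/\lambda .$$
The integers $P$ and $K$ depend only on $G$. Define
$$w=f^Ksf^K,\qquad x_i=f^{iP}s,\qquad y_i=sf^{iP},\qquad z_i=x_iwy_i .$$
Then $|x_i|,|y_i|\le\Delta/10$ and $\delta\le\Lambda\le\Delta/100$. Passing to inverses amounts to replacing $f,s$ by $f^{-1},s^{-1}$, and all the estimates below remain valid under this replacement.

By (H3), we have $(f^m\cdot sf^n)\le\Lambda$ for all $m,n\in\mathbb Z$. Hence
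\begin{equation}\label{core}
|w|\ge(f^K\cdot w)=|f^K|-(f^{-K}\cdot sf^K)\ge199\Delta .
\end{equation}
Since $|z_i|$ is within $\Delta/5$ of $|w|$, condition (i) holds for a suitable $c_2$.

By (\ref{core}), we have $(sw\cdot sf^K)\ge198\Delta$. So (\ref{hyp}) gives $(f^k\cdot sw)\le2\Lambda$ for all $k\in\mathbb Z$. Let $i<j$ and $m=(j-i)P$. Then
$$(f^m\cdot f^msw)=|f^m|-(f^{-m}\cdot sw)\ge8\Lambda,$$
and so $(sw\cdot f^msw)\le3\Lambda$, again by (\ref{hyp}). Therefore
$$(z_i\cdot z_j)\le|y_i|+|y_j|+|f^{iP}|+3\Lambda\le\Delta .$$
The same argument applies to the inverses, proving (ii).

Finally, fix $i,j$ and suppose that $|g|,|z_i^{-1}gz_j|\le20\Delta$. The elements $h=x_i^{-1}gx_j$ and $h'=w^{-1}hw$ have length at most $21\Delta$. By (\ref{core}), each of $(f^K\cdot w)$, $(w\cdot hw)$ and $(hw\cdot hf^K)$ is at least $178\Delta$. Hence $(f^K\cdot hf^K)\ge177\Delta>|h|+\Lambda$, and $h\in E(f)$ by (H3). Applying this to $w^{-1}$ and $h'$, we get $h'\in E(f)$. Thus
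$$f^{-K}hf^K=sf^Kh'f^{-K}s^{-1}\in E(f)\cap sE(f)s^{-1}.$$
By (H1) and (H2), this leaves at most $q$ possibilities for $g$.
\end{proof}

We call $z_1,\dots,z_p$ the \emph{markers}. Note that $1\in\D=\D^{-1}$. An element $a$ is \emph{left compatible} with $z_i$ if $(a^{-1}\cdot z_i)\le2\Delta$, and $b$ is \emph{right compatible} with $z_i$ if $(z_i^{-1}\cdot b)\le2\Delta$. By (\ref{hyp}) and Lemma \ref{markers}(ii), an element fails to be left compatible with at most one marker, and likewise on the right. If $a$ is left compatible with $z_i$, then
\begin{equation}\label{left}
(a\cdot az_i)\ge|a|-2\Delta,\qquad |a|+|z_i|-4\Delta\le|az_i|\le|a|+|z_i| .
\end{equation}

The next lemma says that compatible products are quasi-geodesic, and that $\D$ contains the word differences of those whose markers overlap.

\begin{lemma}\label{diff}
Let $a$ be left compatible with $z_i$.
\begin{itemize}
\item[(i)] If $b$ is right compatible with $z_i$, then $(az_i\cdot az_ib)\ge|az_i|-3\Delta$ and $|az_ib|\ge|a|+|b|$.
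\item[(ii)] Let $a'$ be left compatible with $z_j$. Suppose that $\bigl||a|-|a'|\bigr|\le\Delta$ and
$$(az_i\cdot a'z_j)\ge\min\{|az_i|,|a'z_j|\}-5\Delta .$$
Then $a^{-1}a'\in\D$. If moreover $a=a'$, then $i=j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $(z_i^{-1}\cdot(az_i)^{-1})=|z_i|-(z_i\cdot a^{-1})\ge98\Delta$. Hence $((az_i)^{-1}\cdot b)\le3\Delta$ by (\ref{hyp}), and both claims follow using (\ref{left}).

(ii) The lengths of $az_i$ and $a'z_j$ differ by at most $6\Delta$, so $d(az_i,a'z_j)\le16\Delta$. Moreover, $(az_i\cdot a'z_j)\ge\min\{|a|,|a'|\}+91\Delta$. Together with (\ref{left}) and (\ref{hyp}), this gives $(a\cdot a')\ge\min\{|a|,|a'|\}-2\Delta-2\delta$. Hence $d(a,a')\le6\Delta$ and $a^{-1}a'\in\D$. The last claim holds because $(az_i\cdot az_j)\le|a|+\Delta$ for $i\ne j$.
\end{proof}

\section{Products and uniform estimates}

Two products $azb$ and $a'zb'$ can also coincide when the markers do not overlap, one of them lying further along the common geodesic. We show that this is avoided by most choices of marker.

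\begin{theorem}\label{product}
There is an integer $c$, depending only on $G$, with the following property. Let $S,A,B$ be nonempty finite subsets of $G$, with $S$ non-elementary. Then there exist $z\in S^{\le c}$, $A'\subseteq A$ and $B'\subseteq B$ such that
$$\#A'\,\#B'\ge\frac{\#A\,\#B}{c}$$
and $(a,b)\mapsto azb$ is injective on $A'\times B'$. If $S$ is centred, we may also require that $|azb|\ge|a|+|b|$ for all $(a,b)\in A'\times B'$.
\end{theorem}

\begin{proof}
Conjugating all three sets, we may assume that $S$ is centred. We use the markers of Lemma \ref{markers}. Call $\lfloor|a|/\Delta\rfloor$ the \emph{level} of $a$. Keep a largest subset of $A$ whose levels are all congruent modulo $2c_2$, and then select its elements greedily. This yields $A_0\subseteq A$ with $\#A_0\ge\#A/(2c_2p^2q)$ such that, for distinct $a,a'\in A_0$:
\begin{itemize}
\item[(a)] $a^{-1}a'\notin\D$;
\item[(b)] either $a$ and $a'$ have the same level, or $\bigl||a|-|a'|\bigr|>(c_2+99)\Delta$.
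\end{itemize}

Let $a\in A_0$ be left compatible with $z_i$, and put $h(a,i)=|az_i|-4\Delta$. Then $|a|\le h(a,i)\le|a|+c_2\Delta$. We say that the pair $(a,i)$ is \emph{blocked} if $(az_i\cdot a')\ge h(a,i)$ for some $a'\in A_0$. We claim that
\begin{equation}\label{blocked}
\text{there are at most $(\kappa+1)\#A_0$ blocked pairs.}
\end{equation}

For each blocked pair choose such an $a'$, and let $v(a,i)=a'(h(a,i))$. By (\ref{hyp}),
$$(v(a,i)\cdot az_i)\ge h(a,i)-\delta .$$
Suppose that $(a_1,j)\ne(a,i)$ are blocked pairs and that $v(a_1,j)$ is an ancestor of $v(a,i)$, possibly equal to it. Then $(a_1z_j\cdot az_i)\ge h(a_1,j)-3\delta$. By (a) and Lemma \ref{diff}(ii), the levels of $a_1$ and $a$ are different. Since $|a_1|\le h(a_1,j)\le h(a,i)\le|a|+c_2\Delta$, condition (b) shows that $a_1$ has the lower level and that
\begin{equation}\label{low}
|v(a_1,j)|\le|a_1|+c_2\Delta<|a|-99\Delta .
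\end{equation}
In particular, distinct blocked pairs give distinct vertices. Let $V$ be the set of these vertices, regarded as a forest under the ancestor relation.

The leaves of $V$ are pairwise incomparable, and each is an ancestor of an element of $A_0$. So there are at most $\#A_0$ leaves. Every other vertex is the parent in $V$ of some $v=v(a,i)$. By (\ref{low}), this parent is the last vertex of $V$ on the tree path from $1$ to $v(|a|-3\Delta)$. Now $(v\cdot a)\ge|a|-3\Delta$ by (\ref{left}) and (\ref{hyp}). Thus $v(|a|-3\Delta)$ lies within $4\delta$ of $a(|a|-3\Delta)$ by (\ref{thin}). Each $a\in A_0$ therefore accounts for at most $\kappa$ parents, and (\ref{blocked}) follows.

Hence at most $(\kappa+2)\#A_0$ pairs $(a,i)$ are blocked or fail to be left compatible. There are fewer than $2(\kappa+2)$ indices $i$ for which this happens for more than half of $A_0$. There is at most one index for which more than half of $B$ fails to be right compatible. Since $p=2\kappa+5$, some index $i$ has neither defect. Put $z=z_i$. Let $A'$ consist of the $a\in A_0$ that are left compatible with $z$ and have $(a,i)$ not blocked. Let $B'$ consist of the $b\in B$ that are right compatible with $z$. The size estimate holds with $c=8c_2p^2q$, and $|azb|\ge|a|+|b|$ by Lemma \ref{diff}(i).

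Suppose that $x=azb=a'zb'$, with $a,a'\in A'$ distinct, $|a|\le|a'|$ and $b,b'\in B'$. By Lemma \ref{diff}(i),
$$(az\cdot x)\ge|az|-3\Delta,\qquad(a'z\cdot x)\ge|a'z|-3\Delta .$$
If $a$ and $a'$ have the same level, then Lemma \ref{diff}(ii) contradicts (a). Otherwise $(a'\cdot x)\ge|a'|-3\Delta\ge|az|$ by (\ref{left}) and (b). Then $(az\cdot a')\ge|az|-4\Delta$, so $(a,i)$ is blocked, a contradiction. This proves injectivity.
\end{proof}

From now on $c$ denotes the constant of Theorem \ref{product}.

\begin{corollary}\label{bounds}
A finite set $S\subseteq G$ is non-elementary if and only if $e(S)>1$. If $S$ is a finite subset of a $G$-limit group $L$ and $r=e(S)>1$, then:
\begin{itemize}
\item[(i)] the first assertion of Theorem \ref{product} holds for all nonempty finite sets $A,B\subseteq L$;
\item[(ii)] $r^n\le\beta_S(n)\le c\,r^{n+c}$ for all $n\ge0$.
\end{itemize}
\end{corollary}

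\begin{proof}
By Lemma \ref{elem}, there is a homomorphism $h:L\to G$ that is injective on $A\cup B$ and has $h(S)$ non-elementary. Applying Theorem \ref{product} to the images and lifting $z$, we obtain (i).

Taking balls for $A$ and $B$ gives $\beta_S(m+n+c)\ge\beta_S(m)\beta_S(n)/c$. By induction, $\beta_S(k(n+c))\ge(\beta_S(n)/c)^k$. Letting $k\to\infty$ proves (ii).

The last argument also applies directly to any non-elementary $S\subseteq G$. In that case $\beta_S$ is unbounded, so $e(S)>1$. The converse is part of Lemma \ref{elem}.
\end{proof}

\section{A growth gap for ideals}

We show next that almost every element of a submonoid of $G$ has any prescribed factor. In a virtually free group, every path passes near each point of a geodesic with the same endpoints. This is the property exploited in \cite{SZ}. The following lemma is a substitute for it in hyperbolic groups.

Let $\gamma:\{0,\dots,N\}\to G$ be a geodesic from $o$ to $o'$. The function $\phi(v)=(v\cdot o')_o$ is $1$-Lipschitz and takes values in $[0,N]$. We call it the \emph{coordinate} along $\gamma$.

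\begin{lemma}\label{cross}
Let $\lambda,K\ge1$, and put $\mu=\lambda+\delta+1$ and $R(K)=40K\mu\lambda+3\delta+1$. Suppose that $N\ge20\mu$ and that $I\subseteq[0,N]$ is a closed interval of length at least $N/10$. Let $v_0,\dots,v_m\in G$ satisfy
$$m\le KN,\qquad d(v_i,v_{i+1})\le\lambda,\qquad\phi(v_0)\le\min I,\qquad\phi(v_m)\ge\max I .$$
Then at least $N/(40\mu)$ distinct points $v_i$ have their coordinate in $I$ and lie within $R(K)$ of $\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $v,v'\in G$ and $\phi(v')>\phi(v)+\delta$. By (\ref{hyp}),
$$d(o,v)-d(v,v')\le(v\cdot v')_o\le\phi(v)+\delta.$$
For $t=\lfloor\phi(v)\rfloor$, (\ref{hyp}) also gives $(v\cdot\gamma(t))_o\ge t-\delta$. Hence
\begin{equation}\label{near}
d(v,\gamma(t))\le d(o,v)-t+2\delta\le d(v,v')+3\delta+1 .
\end{equation}

Let $Q$ be the largest integer with $\min I+Q\mu\le\max I$, so that $Q\ge N/(20\mu)$. For $0\le k\le Q$, let $i_k$ be the first index with $\phi(v_{i_k})\ge\min I+k\mu$. Then $\phi(v_{i_k})\le\min I+k\mu+\lambda$, and thus $\phi(v_{i_{k+1}})>\phi(v_{i_k})+\delta$. At least $Q/2$ of the $Q$ differences $i_{k+1}-i_k$ are at most $2KN/Q\le40K\mu$. By (\ref{near}), the corresponding points $v_{i_k}$ have the required properties.
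\end{proof}

\begin{theorem}\label{gap}
Let $S\subseteq G$ be finite with $r=e(S)>1$, and let $u\in M=M_S$. Put $W=M\setminus MuM$ and $W_n=\{x\in W:\|x\|=n\}$. Then $\lim_n(\#W_n)^{1/n}<r$.
\end{theorem}

\begin{proof}
Every factor of an element of $W$ is in $W$. So $\#W_n$ is submultiplicative and the limit exists. Suppose that it is at least $r$. Then $\#W_n\ge r^n$ for all $n$. We may assume that $S$ is centred. Let $\lambda=\max_{s\in S}|s|$, and let $\mu$ and $R(\cdot)$ be as in Lemma \ref{cross}.

We first show that most factorizations are quasi-geodesic on a large scale. For each $x\in M$ fix a shortest word over $S$, and let $1=x_0,x_1,\dots,x_{\|x\|}=x$ be the values of its prefixes. Choose $0<\varepsilon\le1$ such that $\#\{g\in G:|g|\le\varepsilon\ell\}\le r^{\ell/2}$ for all $\ell\ge0$. Given $N$, call $x$ \emph{straight} if
$$d(x_k,x_l)\ge\varepsilon(l-k)\quad\text{whenever } l-k\ge\sqrt N .$$
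Write $x=x_k(x_k^{-1}x_l)(x_l^{-1}x)$ and apply Corollary \ref{bounds} to the two outer factors. This shows that at most $(cr^c)^2(i+1)^2r^{i-\sqrt N/2}$ elements with $\|x\|=i$ are not straight. Hence, for fixed $K$ and all large $N$,
\begin{equation}\label{straight}
W_i\text{ contains at least $r^i/2$ straight elements whenever } i\le KN .
\end{equation}

Put $R=R(2/\varepsilon)$ and $\eta=1/(40\mu)$. Call $g\in M$ \emph{$(j,C,N)$-loaded} if there is a geodesic $\gamma$ of length $N$, from a point $o$ to a point $o'$, such that:
\begin{itemize}
\item[(L1)] $|o|\le CN$;
\item[(L2)] $|o|+N+d(o',g)\le|g|+C$;
\item[(L3)] at least $j\eta N$ elements of $M$ lie within $R$ of $\gamma$.
\end{itemize}
We prove the following claim by induction on $j$.
\begin{quote}
For every $j\ge0$ there is an integer $C$ such that, for all large $N$ and all $n$ large in terms of $N$, the ball $S^{\le n}$ contains at least $r^n/C$ elements that are $(j,C,N)$-loaded.
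\end{quote}
The $R$-neighbourhood of $\gamma$ has at most $2N\,\#\{g\in G:|g|\le R\}$ elements. So the claim is absurd for large $j$, and this will prove the theorem.

For $j=0$, every $g\in M$ with $|g|\ge N$ is loaded, with $\gamma$ an initial segment of a geodesic from $1$ to $g$. We may take $C=2$.

Assume that the claim holds for $j$ with constant $C$. Let $K$ be an integer, to be chosen independently of $N$ and $n$. For each $1\le i\le KN$, apply Theorem \ref{product} to
$$A=\{xu:x\in W_i\text{ is straight}\},\qquad B=\{y\in S^{\le n-i}:y\text{ is $(j,C,N)$-loaded}\}.$$
For $xu\in A'$ and $y\in B'$, we call $(i,x,y)$ a \emph{representation} of the element $g=xuzy$. By (\ref{straight}), there are at least $KNr^n/(2cC)$ representations in all. A given $g$ has at most one for each $i$, and $\|g\|\le n+\|u\|+c$. Since $|g|\ge|xu|+|y|$, the constant $\Theta=2|u|+c\lambda$ satisfies
\begin{equation}\label{way}
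|x|+d(x,g)\le|g|+\Theta,\qquad|xuz|+|y|\le|g|+\Theta .
\end{equation}

Say that a representation $(i,x,y)$ of $g$ is \emph{covered} if $g$ has another representation $(i',x',y')$ with $|x'|\ge|x|+(C+2)N$. Consider the uncovered representations of a fixed $g$. Their entries $x$ are distinct, because $\|x\|=i$. The lengths $|x|$ lie in an interval of length $(C+2)N$. By (\ref{way}) and (\ref{thin}), each $x$ lies within $\Theta+4\delta+1$ of a fixed geodesic from $1$ to $g$. So $g$ has $O(N)$ uncovered representations. By Corollary \ref{bounds}, the total number of uncovered representations is at most $C'Nr^n$, with $C'$ independent of $K,N,n$. Choose $K\ge4cCC'$. Then at least $KNr^n/(4cC)$ representations are covered, and so at least $r^n/(4cC)$ elements $g$ have a covered representation.

It remains to show that each such $g$ is $(j+1,C'',N)$-loaded, with $C''$ independent of $N$ and $n$. Let $(i,x,y)$ be covered by $(i',x',y')$. Let $\gamma$ be the translate by $xuz$ of the geodesic attached to $y$, and let $o,o'$ be its endpoints. Then
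$$|o|\le|x|+\Theta+CN\le\lambda KN+\Theta+CN,$$
which gives (L1). By (\ref{way}), condition (L2) holds with the constant $C_1=C+\Theta$. Translating the points given by (L3) for $y$, we obtain at least $j\eta N$ elements of $MuM$ within $R$ of $\gamma$. We shall find $\eta N$ elements of $W$ there as well, among the prefixes of $x'$.

Let $\phi$ be the coordinate along $\gamma$. By (L2), we have $|o'|\ge|o|+N-C_1$, so $\phi(1)\le C_1/2$. If $N\ge\Theta$, then $|x'|\ge|o'|$. By (L2) and (\ref{way}), both $(o'\cdot g)$ and $(x'\cdot g)$ are then at least $|o'|-C_1/2$. Hence $d(x',o')\le|x'|-|o'|+C_1+2\delta$ by (\ref{hyp}). Since $d(x',o)\ge|x'|-|o|$, it follows that $\phi(x')\ge N-C_1-\delta$. Thus, for large $N$,
$$\phi(1)\le0.1N,\qquad\phi(x')\ge0.9N .$$

The path of prefixes of $x'$ has at most $KN$ steps. By Lemma \ref{cross}, it contains points $v,v'$ within $R(K)$ of $\gamma$ such that $\phi(v)\in[0.1N,0.2N]$ and $\phi(v')\in[0.8N,0.9N]$. For large $N$ we have $d(v,v')\le2N$. As $x'$ is straight, the part of the path between $v$ and $v'$ has at most $2N/\varepsilon$ steps. Apply Lemma \ref{cross} to this part, read from $v$ to $v'$, with $I=[0.2N,0.8N]$. We get at least $\eta N$ distinct prefixes of $x'$ within $R$ of $\gamma$. They belong to $W$ because $x'$ does. This proves (L3) for $j+1$ and completes the induction.
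\end{proof}

\section{Growth tightness}

If a homomorphism identifies $u$ and $v$, then each occurrence of $u$ in a factorization can be changed to $v$ without changing the image. We must make sure that different occurrences lead to different elements. Since a single $vu^{-1}$ may have a large centralizer, we use several relations with the same left-hand side.

In the next two lemmas, $L=\langle S\rangle$ is a $G$-limit group with $S$ finite and $r=e(S)>1$. We write $M=M_S$, and $\pi:M\to M'$ is a homomorphism onto a monoid. We assume that $\pi(u_0)=\pi(v_0)$ for some $u_0,v_0\in M$ with $v_0u_0^{-1}\notin\Rad(L)$.

\begin{lemma}\label{relations}
There exist $u,v_1,\dots,v_t\in M$, all with the same image under $\pi$, such that the centralizer of $\{v_1u^{-1},\dots,v_tu^{-1}\}$ in $L$ has order at most $q$.
\end{lemma}

\begin{proof}
Let $k=v_0u_0^{-1}$. Its normal closure in $L$ is infinite. By Lemma \ref{elem}, there is a homomorphism $h:L\to G$ with $h(S)$ non-elementary that is injective on $q+1$ elements of this normal closure. Then $h(k)$ lies in no finite normal subgroup of $h(L)$.

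Let $H$ be the subgroup generated by the elements $h(mkm^{-1})$ with $m\in M$. Then $gHg^{-1}\subseteq H$ for every $g\in h(S)$. If $H$ were finite, it would be normal in $h(L)$. If it were infinite and virtually cyclic, it would lie in some $E(f)$, and (H2) would give $h(S)\subseteq E(f)$. So $H$ is not virtually cyclic.

We define elements $p_j\in M$, starting with $p_1=1$. Write $k_j=p_jkp_j^{-1}$ and $H_j=\langle h(k_1),\dots,h(k_j)\rangle$. Suppose that $H_j$ is virtually cyclic. Let $E_j$ be $H_j$ if it is finite, and otherwise the maximal virtually cyclic subgroup containing it. The elements $h(yky^{-1})$ with $y\in p_ju_0M$ generate a conjugate of $H$. So we can choose $p_{j+1}\in p_ju_0M$ with $h(k_{j+1})\notin E_j$. By (H1) and (H2), after finitely many steps we reach a subgroup $H_t$ that is not virtually cyclic.

Put $u=p_tu_0$. For each $j\le t$ we have $u=p_ju_0m_j$ for some $m_j\in M$, and we put $v_j=p_jv_0m_j$. Then $\pi(v_j)=\pi(u)$ and $v_ju^{-1}=k_j$.

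By Corollary \ref{bounds}, the set $T=\{k_1,\dots,k_t\}$ satisfies $e(T)\ge e(h(T))>1$. Suppose that $q+1$ elements of $L$ centralize $T$. By Lemma \ref{elem}, some homomorphism $L\to G$ is injective on them and maps $T$ to a non-elementary set. The centralizer of a non-elementary set is a torsion group by (H2), so this contradicts (H1).
\end{proof}

Fix $u,v_1,\dots,v_t$ as in Lemma \ref{relations}. For $g\in M'$, let
$$X_n(g)=\{x\in M:\pi(xuy)=g\text{ for some }y\in M\text{ with }\|x\|+\|y\|\le n\},$$
and put
$$\Sigma(n)=\sum_{g\in M'}\min\{\#X_n(g),n\}.$$

\begin{lemma}\label{count}
We have $\Sigma(n)=o(nr^n)$.
\end{lemma}

\begin{proof}
Let $\ell=\max\{\|u\|,\|v_1\|,\dots,\|v_t\|\}$ and $F(g)=\pi^{-1}(g)\cap S^{\le n+\ell}$. For each $x\in X_n(g)$ choose a corresponding $y$, and form the tuple
$$(xuy,xv_1y,\dots,xv_ty)\in F(g)^{t+1}.$$
This tuple determines $(xv_jy)(xuy)^{-1}=x(v_ju^{-1})x^{-1}$ for every $j$. By Lemma \ref{relations}, it arises from at most $q$ elements $x$. Hence $\#X_n(g)\le q\,(\#F(g))^{t+1}$, and so
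$$\min\{\#X_n(g),n\}\le(\#X_n(g))^{1/(t+1)}\,n^{t/(t+1)}\le q\,n^{t/(t+1)}\,\#F(g).$$
Summing over $g$ and using Corollary \ref{bounds}, we get $\Sigma(n)\le q\,n^{t/(t+1)}\,c\,r^{n+\ell+c}$.
\end{proof}

\begin{theorem}\label{tight}
Let $L=\langle S\rangle$ be a $G$-limit group, with $S$ finite and $e(S)>1$. Let $\pi:M_S\to M'$ be a homomorphism onto a monoid. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $L$ is a subgroup of $G$;
\item[(b)] $M'$ is a submonoid of a $G$-limit group.
\end{itemize}
Then the following conditions are equivalent:
\begin{itemize}
\item[(i)] $e(\pi(S))=e(S)$;
\item[(ii)] $\pi(u)=\pi(v)$ implies $vu^{-1}\in\Rad(L)$, for all $u,v\in M_S$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i). The fibres of $\pi$ have at most $q$ elements.

(i) $\Rightarrow$ (ii). Suppose that (ii) fails, so that the two preceding lemmas apply. Let $M=M_S$ and $r=e(S)$, and let $Z_n$ be the sphere of radius $n$ in $(M',\pi(S))$. By (i), we have $\#Z_n\ge r^n$. For each $g\in Z_n$ fix a word of length $n$ over $S$ whose value maps to $g$. This word and all its factors are shortest words for their values in $M$. We contradict Lemma \ref{count} in each case.

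Assume (b). For $1\le i\le n$, apply Corollary \ref{bounds}(i) to the set $\pi(S)$, with $A=Z_i\pi(u)$ and $B=Z_{n-i}$. We obtain at least $r^n/c$ distinct elements of the form $g=\pi(xuy)$ with $\|x\|=i$ and $\|y\|\le n-i+c$. If an element $g$ arises for $m$ values of $i$, then $m\le n$ and $\#X_{n+c}(g)\ge m$. Hence $\Sigma(n+c)\ge nr^n/c$ for all $n$, a contradiction.

Assume (a). Let $W$ and $W_\ell$ be defined from $u$ as in Theorem \ref{gap}. By that theorem, we can fix $\ell\ge1$ with $(cr^c)^2\,\#W_\ell\le r^\ell/2$. Choose $h$ such that every $x\in MuM$ with $\|x\|=\ell$ belongs to $S^{\le h}uS^{\le h}$.

Let $n=k\ell$, and cut the word chosen for each $g\in Z_n$ into $k$ blocks of length $\ell$. For a given $i$, the number of $g$ whose $i$-th block has its value in $W$ is at most
$$\beta_S((i-1)\ell)\,\#W_\ell\,\beta_S(n-i\ell)\le r^n/2 .$$
So, if $m(g)$ is the number of blocks of $g$ with value in $MuM$, then $\sum_{g\in Z_n}m(g)\ge kr^n/2$.

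Write the value of such a block as $aub$ with $a,b\in S^{\le h}$. If $x$ is the value of the prefix preceding the block, then $xa\in X_{n+2h}(g)$. Different blocks of $g$ give different elements $x$, so $\#X_{n+2h}(g)\ge m(g)/\beta_S(h)$. Therefore
$$\Sigma(n+2h)\ge\frac{nr^n}{2\ell\,\beta_S(h)}$$
for every multiple $n$ of $\ell$, again a contradiction.
\end{proof}

\begin{corollary}
Let $G$ be torsion-free, and let $S\subseteq G$ be finite and non-elementary. If a homomorphism $\pi$ from $M_S$ onto a monoid is not injective, then $e(\pi(S))<e(S)$.
\end{corollary}

\begin{proof}
This is case (a) of Theorem \ref{tight}, with $\Rad(\langle S\rangle)$ trivial.
\end{proof}

Note that the quotient need not be cancellative, let alone embeddable in a group.

\section{The finiteness theorem}

We can now prove our main result. It uses only case (b) of Theorem \ref{tight}.

\begin{theorem}\label{main}
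Let $G$ be a hyperbolic group. For each $m\ge1$, let $S_m$ be a finite subset of a $G$-limit group, and suppose that
$$e(S_1)\ge e(S_2)\ge\cdots\qquad\text{and}\qquad e(S_m)>1\text{ for all }m.$$
Then infinitely many of the marked monoids $(M_{S_m},S_m)$ are isomorphic to one another.
\end{theorem}

\begin{proof}
Write $r_m=e(S_m)$, $r=\lim r_m$ and $L_m=\langle S_m\rangle$. Each $L_m$ is a $G$-limit group. By Corollary \ref{bounds}, we have $\#S_m\le c\,r_1^{1+c}$. Passing to a subsequence, we may assume that all the $S_m$ have the same size $k$. Let $F$ be free of rank $k$, and let $\theta_m:F\to L_m$ map a fixed basis onto $S_m$.

By a diagonal argument, we may also assume that every element of $F$ lies in $\ker\theta_m$ either for all large $m$ or for only finitely many $m$. The elements of the first kind form a normal subgroup $R$. Let $L=F/R$, and let $S\subseteq L$ be the image of the basis.

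Take a finite set $R_0\subseteq R$ as in (H4). For large $m$, the map $\theta_m$ kills $R_0$. Then its composite with any homomorphism $L_m\to G$ kills $R$. These homomorphisms separate the points of $L_m$, so $\theta_m$ kills $R$. Thus, for large $m$, it induces a homomorphism $\pi_m:L\to L_m$ taking $S$ onto $S_m$. By the definition of $R$, any finite subset of $L$ is mapped injectively by $\pi_m$ for all large $m$. In particular, $L$ is a $G$-limit group.

For fixed $n$ and all large $m$, Corollary \ref{bounds} gives $\beta_S(n)=\beta_{S_m}(n)\le c\,r_m^{n+c}$. Hence $\beta_S(n)\le c\,r^{n+c}$, and so $e(S)\le r$. On the other hand, $r\le r_m\le e(S)$ whenever $\pi_m$ is defined. Therefore $e(S)=r_m>1$ for all large $m$.

By Theorem \ref{tight}, if $u,v\in M_S$ and $\pi_m(u)=\pi_m(v)$, then $vu^{-1}\in\Rad(L)\cap\ker\pi_m$. Since $\Rad(L)$ is finite, this intersection is trivial for large $m$. So $\pi_m$ restricts to an isomorphism $(M_S,S)\to(M_{S_m},S_m)$ for all large $m$ in our subsequence.
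\end{proof}

\begin{corollary}\label{finite}
Let $G$ be a hyperbolic group and let $r>1$. Up to isomorphism, there are only finitely many marked monoids $(M_S,S)$ of growth rate $r$ with $S$ a finite subset of $G$, or of any $G$-limit group.
\end{corollary}

\begin{proof}
Otherwise there would be an infinite sequence of pairwise non-isomorphic marked monoids of growth rate $r$, contrary to Theorem \ref{main}.
\end{proof}

Theorem \ref{main} also contains two results of \cite{FS}. Applied to a strictly decreasing sequence, it shows that the growth rates of submonoids of $G$ are well ordered. Applied to symmetric sets, it gives the finiteness theorem for subgroups.

\section{Open problems}

The proof of Theorem \ref{gap} uses the finiteness of balls in $G$, and for this reason Theorem \ref{tight} has two cases.

\begin{question}
Does Theorem \ref{tight} hold for all quotient monoids when $L$ is an arbitrary $G$-limit group?
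\end{question}

By Corollary \ref{bounds}, for fixed $G$ the growth rate of a non-elementary set can be computed to any prescribed precision. This does not provide a test for equality.

\begin{question}
Is it decidable whether two finite subsets of a free monoid have the same growth rate?
\end{question}

\begin{question}
Given a finite non-elementary set $S\subseteq G$, can one compute representatives of the finitely many marked submonoids of $G$ with growth rate $e(S)$?
\end{question}

\end{document}
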